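# Token Strategies Are Optimal for ZX-Diagrams with Black Boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ZX-diagram has no built-in direction of time, and the token machine of Chardonnet, Valiron and Vilmart may traverse it in any order. We determine which order is best on a quantum computer, and we prove that no other algorithm does better. Consider a diagram of random black boxes, joined by links of dimension $d$, that denotes an approximate isometry. Its *bulge* $b$ is the peak number of surplus tokens in its best traversal. Under a thickness condition, which any shape can be padded to satisfy, running or inverting the diagram takes $d^{b/2}$ queries, up to logarithmic factors. This proves a query version of the Python's lunch conjecture for arbitrary graphs. It also shows that black-box circuit extraction is governed by cutwidth rather than treewidth: trees with $N$ nodes and polynomial bond dimension can require $N^{\Omega(\log N)}$ queries.

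## 1 Introduction

A quantum computer applies unitary gates one after another. Many useful descriptions of quantum operations carry no such order. In the ZX-Calculus [11], as in any tensor network, wires can be bent freely. A diagram may therefore denote an isometry even though it cannot be read as a sequence of isometries.

Turning such a diagram into a circuit is the *extraction* problem. It is efficiently solvable when the diagram has a flow [14, 19], and it is #P-hard in general [3]. Less is known about how its cost depends on the shape of the diagram. For the classical computation of a matrix entry, small treewidth [23] or rank-width [20] is enough. For extraction, Styliaris, Trivedi and Cirac [24] obtain polynomial circuits for well-conditioned unitaries shaped like a chain.

Chardonnet, Valiron and Vilmart [10] gave ZX-diagrams an operational meaning in the style of the Geometry of Interaction. Tokens travel along wires, multiply at nodes and disappear in collisions, and the result is independent of the order of these events. They note that the machine extends to tensor networks, and that different strategies may have different costs. This raises two questions. Which strategy is best? Can an algorithm that follows no strategy at all do better?

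*The aim of this paper is to determine the cost of running a diagram of black boxes on a quantum computer, and to show that it is the cost of the best token strategy.*

At each moment of a run, the tokens occupy a cut of the diagram. Only some of them can be routed to the outputs along disjoint paths, and the others are a surplus. The *bulge* $b$ is the minimum, over all strategies, of the largest surplus met. For random boxes and links of dimension $d$, we prove the following.

- Following the best strategy runs the diagram with $\tilde O(d^{b/2})$ queries (Theorem 10).
- If the diagram is thick enough, every circuit with $q$ queries has fidelity $O(q^2/d^b)$ (Theorem 17). The circuit may use each box in any direction, probe the entries of its tensor, and leave garbage. The same bound holds for inverting the diagram (Theorem 20).

The second statement is the main result. Its exponent is the one predicted by the *Python's lunch conjecture* of Brown, Gharibyan, Penington and Susskind [9], extended to several bulges in [15]. That conjecture was proposed to explain the difficulty of decoding Hawking radiation. It asserts that the complexity of a generic tensor network is exponential in half the difference between a minimax cut and a locally minimal cut. Its upper bound comes from amplitude amplification, and Theorem 10 is a rigorous form of that argument. The evidence for its lower bound is the optimality of Grover search [5], which applies once the network has been divided into one expanding and one contracting map. To our knowledge, no matching lower bound was known for general graphs.

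The difficulty is that an algorithm with access to the individual nodes need not pass through any particular cut. It can also undo its work, use a node many times, and superpose different orders. We deal with this by attaching a run of a token machine to *every* circuit. Gaussian integration by parts spreads the fidelity of the circuit over the cuts of the diagram. A query moves this amplitude across one node only, and a wide cut can hold very little of it. The argument borrows the progress measure of the adversary method [1], the degree bound of the polynomial method [4], and Zhandry's view of a random oracle as a record of queries [25].

Three limits should be stated. The bounds count queries, so the conjecture on gate complexity for explicitly given tensors remains open. The lower bound assumes thickness, since nodes that are too small could be learned by tomography. Finally, our diagrams are isometries only up to an error that vanishes as $d$ grows.

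**Plan of the paper.** Section 2 defines diagrams with boxes and the circuits that query them. Section 3 studies token strategies and turns them into circuits. Section 4 proves that they are optimal and draws the consequences for extraction. Section 5 treats decoding. All proofs are given in the appendices.

## 2 ZX-Diagrams with Black Boxes

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. The symbol $\log$ is the logarithm in base 2. Unless stated otherwise, asymptotic notation refers to a fixed network and $d\to\infty$, and $\tilde O$ hides powers of $\log d$.

### 2.1 Networks

Since only the connectivity of a ZX-diagram matters, we describe its shape by a graph.

**Definition 1 (Network).** A *network* $G$ is a finite loopless multigraph on $V\cup\{\mathsf{in},\mathsf{out}\}$. It has $N=|V|\ge1$ *nodes* and $M$ edges, called *links*. Each link is a bundle of $\log d$ qubit wires, where $d\ge2$ is a power of two. The links at $\mathsf{in}$ are the inputs, and those at $\mathsf{out}$ are the outputs.

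The *front* of $I\subseteq V$ is the set of links with exactly one end in $I\cup\{\mathsf{in}\}$. Its size is $c(I)$. We put
$$\mu=\min_I c(I),\qquad \Delta=c(\emptyset)+c(V)-2\mu .$$

There are thus $c(\emptyset)$ inputs and $c(V)$ outputs. Like every cut function, $c$ is *submodular*: $c(I\cap J)+c(I\cup J)\le c(I)+c(J)$.

### 2.2 Standard Interpretation

Each node $v$ carries a tensor $g_v$, with one index in $\{1,\dots,d\}$ for each link at $v$. All entries are independent complex Gaussians of mean $0$ and variance $1$. Expectations are taken over these entries.

A *labelling* $\ell$ gives a value in $\{1,\dots,d\}$ to each link. It selects an entry $g_v[\ell]$ of each tensor, and basis vectors $|\ell_{\mathsf{in}}\rangle$ and $|\ell_{\mathsf{out}}\rangle$. The interpretation of $G$ is
$$\llbracket G\rrbracket=d^{-M/2}\sum_\ell\prod_{v\in V}g_v[\ell]\;|\ell_{\mathsf{out}}\rangle\langle\ell_{\mathsf{in}}| .$$
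It satisfies $\mathbb E\|\llbracket G\rrbracket\|_{HS}^2=1$. It factors through every front, so its rank is at most $d^\mu$.

For $I\subseteq J\subseteq V$, let $G_{I,J}$ be obtained by merging $I$ into $\mathsf{in}$ and $V\setminus J$ into $\mathsf{out}$, and deleting loops. Put $A_{I,J}=d^{c(I)/2}\llbracket G_{I,J}\rrbracket$. This operator goes from the front of $I$ to the front of $J$, and
$$A_{I,I}=1,\qquad \mathbb E\,A_{I,J}^\dagger A_{I,J}=1,\qquad A_{J,J'}A_{I,J}=A_{I,J'} .$$
The operator that we want to run is $A=A_{\emptyset,V}$.

### 2.3 Circuits with Queries

**Definition 2 (Gates and Queries).** Let $S$ be a set of links at $v$. Read $g_v$ as a matrix from the links in $S$ to the other links at $v$. If its larger side is $D$, pad it with zeros to size $D\times D$ and divide it by $8\sqrt D$. Call the result $Z_{v,S}$, and put
$$H=|1\rangle\langle0|\otimes Z_{v,S}+|0\rangle\langle1|\otimes Z_{v,S}^\dagger .$$
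The *gates of $v$* are:

- for every $S$, the unitary $\sqrt{1-H^2}+iH$, replaced by the identity if $\|Z_{v,S}\|>1$;
- for every entry $g$ of $g_v$ and every complex $\lambda$ with $|\lambda|\le1$, the phase $e^{i\operatorname{Re}(\lambda g)}$;
- the inverses, transposes and conjugates of these.

A *query to $v$* applies a gate of $v$, or the identity, under the coherent control of a selector register.

The event $\|Z_{v,S}\|>1$ is exponentially unlikely in $D$. Outside it, $g_v$ is obtained up to a scalar by plugging one-legged red spiders into a gate and bending wires. So $G$ is a ZX-diagram with one unitary box per node. The controlled phases let a circuit also read individual tensor entries, by phase estimation.

**Definition 3 (Circuit and Fidelity).** A *circuit with $q$ queries* is a product
$$C=B_qO_qB_{q-1}\cdots B_1O_1B_0 .$$
Here $O_t$ is a query to a node $v_t$, tensored with an identity, and the $B_t$ are arbitrary contractions that do not depend on the tensors. The circuit maps the input space to the output space tensored with a *garbage* space. Its *fidelity* for $G$ is
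$$F=\mathbb E\|\gamma\|^2,\qquad \gamma=d^{-\mu/2}\sum_x\big(\llbracket G\rrbracket|x\rangle\otimes1\big)^\dagger\,C|x\rangle ,$$
where $x$ ranges over a basis of the input space.

The vector $\gamma$ lies in the garbage space. By the rank bound, $\|\gamma\|\le\|\llbracket G\rrbracket\|_{HS}\|C\|$, so $F\le1$. When $A$ and $C$ are isometries, $\|\gamma\|^2$ is the entanglement fidelity with $A$ of the channel that applies $C$ and discards the garbage. Ancillas and all gates other than queries are free. Measurements are covered by deferring them, and an adaptive choice of the node to query costs at most a factor $N$.

## 3 Strategies of the Token Machine

### 3.1 Fronts and Bulges

We recall the machine of [10], in its form for tensor networks. A token has a link, a direction and a value. A token that enters $v$ is replaced by outgoing tokens on all the other links at $v$, summed over their values with the entries of $g_v$ as coefficients. Two opposite tokens on one link collide, giving $1$ if their values agree and $0$ otherwise.

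Start with tokens on the inputs encoding a vector $\psi$, and fire the nodes one at a time. A node that no token has reached is fired by first creating two opposite tokens on one of its links. Once the set $I$ has fired, every term has exactly one token on each link of the front of $I$. Up to a scalar, the token state is then $A_{\emptyset,I}\psi$.

**Definition 4 (Strategy, Excess, Bulge).** A *strategy* is an ordering of $V$, with prefixes $\emptyset=I_0\subset\dots\subset I_N=V$. The *excess* of a set and the *bulge* of the network are
$$e(I)=c(I)-\min_{J\supseteq I}c(J),\qquad b=\min_{\text{strategies}}\ \max_t\,e(I_t).$$

By Menger's theorem, $e(I)$ is the number of tokens left over when as many as possible are routed to the outputs along link-disjoint paths.

**Definition 5 (Throat and Height).** A set $T\subseteq V$ is a *throat* if $c(J)>c(T)$ for all $J\supsetneq T$. Its *height* $h(T)$ is the minimum, over orderings of $T$, of the largest value of $c$ on a prefix. The network is *isometric* if $\emptyset$ is a throat.

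In an isometric network, $\mu=c(\emptyset)$ and $\Delta=c(V)-c(\emptyset)$.

**Example 6.** Take a chain $\mathsf{in},1,2,3,4,\mathsf{out}$ whose consecutive members are joined by $k$, $k+5$, $k+1$, $k+4$ and $k+3$ links, with $k$ large. The throats are $\emptyset$, $\{1,2\}$ and $V$. The excesses from left to right are $0,4,0,1,0$, and $b=4$.

A *walk* is a sequence of sets in which each step adds or removes one element. It describes a run that may backtrack. By an argument of Bienstock and Seymour [7], backtracking does not avoid wide fronts.

**Lemma 7 (Monotonicity).** Let $f$ be submodular on the subsets of $T$. If $f\le h$ along some walk from $\emptyset$ to $T$, then $f\le h$ on all prefixes of some ordering of $T$.

The next result identifies the bulge with the quantity in the Python's lunch conjecture.

**Proposition 8 (Min–Max Formula).** In an isometric network, $b$ is the maximum of $h(T)-c(T)$ over all throats $T$.

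### 3.2 From Strategies to Circuits

The norms of the partial runs follow from the usual moment method for random tensor networks [17, 18].

**Lemma 9 (Norms of Partial Runs).** Let $I\subseteq J$, and let $p$ be the least even integer with $p\ge\ln d$.

1. $(\mathbb E\|A_{I,J}\|^{2p})^{1/p}=\tilde O(d^{e(I)})$.
2. If $I$ is a throat, then $(\mathbb E\|A_{I,J}^\dagger A_{I,J}-1\|^{p})^{1/p}=\tilde O(d^{-1/(2N)})$.

In particular, the operator $A$ of an isometric network is close to an isometry.

Applying the nodes one by one with postselection, as Arad and Landau do [2], multiplies the losses of all the contracting steps. We instead keep all the fronts of a strategy in superposition, and pay only for the worst one.

**Theorem 10 (Running a Strategy).** Let $G$ be isometric with bulge $b$. There is a unitary circuit $C$, with ancillas and $\tilde O(d^{b/2})$ queries, such that with probability $1-O(1/d)$ every unit vector $\psi$ satisfies
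$$\|C\psi-A\psi\otimes|0\rangle\|\le d^{-\Omega(1)} .$$
In particular, its fidelity tends to $1$.

## 4 Optimality of Token Strategies

**Definition 11 (Thickness).** Let $\theta>0$. A network is *$\theta$-thick* if, for every $J\subseteq V$, at least $\theta|J|$ links have exactly one end in $J$.

The chain of Example 6 is $k/2$-thick. Any network becomes $2k$-thick if each node is given a *register*, that is, $k$ further inputs and $k$ further outputs. This adds $kN$ to every $c(I)$, so it changes neither the throats, nor $b$, nor $\Delta$.

### 4.1 The Token State of a Circuit

In this subsection, $G$ is any $\theta$-thick network and $C$ is a circuit with $q\ge1$ queries. We put $K=d^{\theta/2}$ and assume that
$$\sqrt K\ \ge\ c_0\,2^NMq\log d, \tag{$*$}$$
where $c_0$ is a large absolute constant. Thickness implies $M\ge N$.

We first make the circuit polynomial in the tensors. Let $r=\lceil8\sqrt K\rceil$ and $n=2qr+1$. In every gate, and for all values of the tensors, use the Taylor polynomial of degree $r$ at $0$ in place of $\sqrt{1-x^2}+ix$ or $e^{ix}$. This defines $\tilde O_t$, $\tilde C$, $\tilde\gamma$ and $\tilde F=\mathbb E\|\tilde\gamma\|^2$. The past and the future of time $t$ are
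$$X_t=B_t\tilde O_t\cdots B_1\tilde O_1B_0,\qquad Y_t=(1\otimes\tilde\gamma^\dagger)\,B_q\tilde O_q\cdots B_{t+1}\tilde O_{t+1}.$$
For each $v$, they have degree at most $n$ in the entries of $g_v$ and their conjugates.

**Lemma 12 (Polynomial Approximation).** We have $|\sqrt F-\sqrt{\tilde F}|\le2/K$. For all $t$, we have $\mathbb E\|X_t\|^2\le2$ and $\mathbb E\|Y_t\|^2\le2\tilde F+K^{-2}$.

Write $\partial_I^\ell=\prod_{v\in I}\partial/\partial g_v[\ell]$, where an entry and its conjugate are treated as independent variables.

**Definition 13 (Token State of a Circuit).** The *amplitude* of $I\subseteq V$ at time $t$ is
$$P_t(I)=d^{-(M+\mu)/2}\sum_\ell\mathbb E\,\langle\ell_{\mathsf{out}}|\,(\partial^\ell_{V\setminus I}Y_t)\,(\partial^\ell_IX_t)\,|\ell_{\mathsf{in}}\rangle .$$

Intuitively, $P_t(I)$ is the part of the fidelity for which the nodes of $I$ have already fired and the others have not. The circuit need not respect the wiring of $G$ in any way. Its amplitudes nevertheless move as the fronts of the token machine do.

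**Proposition 14 (Locality).** We have $P_0(\emptyset)=\tilde F$, and $P_0(I)=0$ for $I\ne\emptyset$. If $v=v_t$ and $v\notin I$, then
$$P_t(I)+P_t(I\cup\{v\})=P_{t-1}(I)+P_{t-1}(I\cup\{v\}).$$

The central estimate says that wide fronts hold little amplitude, and that at the end almost all of it has reached $V$.

**Proposition 15 (Capacity of a Front).** Let $\nu=2\sqrt{\tilde F}+2/K$ and $\sigma=2Nn/K$.

1. For all $t$ and $I$, $\ |P_t(I)|\le\nu\,d^{\Delta/2}\big(d^{-(c(I)-\mu)/2}+\sigma\big)$.
2. For $I\neq V$, $\ |P_q(I)|\le\nu\,d^{\Delta/2}\sigma$.

The number of queries affects the bracket in the first bound only through $\sigma$. A direct use of the degree bound would lose a factor $\sqrt n$ at every node, and would divide the final exponent by a factor of order $N$.

### 4.2 The Lower Bound

A *barrier* is a family $\mathcal B$ of subsets of $V$ that meets every walk from $\emptyset$ to $V$. The amplitude must pass through the barrier, and Proposition 15 limits how much can pass at each query.

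**Theorem 16 (Barrier Inequality).** There is an absolute constant $c_1$ with the following property. For every $\theta$-thick network, every $d$, every barrier $\mathcal B$ and every circuit with $q\ge1$ queries,
$$\sqrt F\ \le\ c_1\,q\,d^{\Delta/2}\left(\sum_{I\in\mathcal B}d^{-(c(I)-\mu)/2}+\frac{2^NMq\log d}{d^{\theta/4}}\right).$$

We apply this inequality to the part of the network that precedes the throat given by Proposition 8.

**Theorem 17 (Optimality of Token Strategies).** Let $G$ be an isometric network with bulge $b$ that is $\theta$-thick for some $\theta>4b+2\Delta$. Every circuit with $q\ge1$ queries has fidelity
$$F=O(q^2/d^{\,b}).$$
Hence, for $b\geq1$, reaching any fixed fidelity in $(0,1)$ requires $\Omega(d^{b/2})$ queries, and $\tilde O(d^{b/2})$ queries suffice.

For instance, the chain of Example 6 with $k\ge45$ costs $d^2$ queries, up to logarithmic factors.

### 4.3 Consequences for Circuit Extraction

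Theorem 16 also applies to growing families of diagrams. The *cutwidth* of a graph is the minimum, over orderings of its vertices, of the largest number of edges leaving a prefix.

Let $\Gamma$ be a connected graph with $N\ge2$ vertices, $m$ edges and cutwidth $w$. Define a network $G_\Gamma$ with one node per vertex and one link per edge. Give each node a register with $k=N+w$, and give one node, the root, one more output. This network is isometric, and its bulge is $w-1$ or $w$.

**Theorem 18 (Cutwidth Bound).** Let $d\ge m^4$ exceed a suitable absolute constant. Then $G_\Gamma$ satisfies $\mathbb E\|A^\dagger A-1\|=O(d^{-1/9})$, and every circuit with $q\ge1$ queries has
$$F=O(q^2d^{\,1-w/2}).$$
The implied constants do not depend on $\Gamma$.

**Example 19 (Trees).** The complete binary tree on $N$ vertices has cutwidth $\Theta(\log N)$ [21]. Take $d=\Theta(N^4)$. The diagram then acts on $O(N^2\log N)$ qubits and is nearly an isometry. Any entry of its matrix depends on only $O(Nd^3)$ tensor entries, and is computed from them with $O(Nd^3)$ arithmetic operations. Yet running the diagram with constant fidelity takes $N^{\Omega(\log N)}$ queries.

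The theorem of Markov and Shi [23] therefore has no black-box counterpart for approximate extraction. Even on trees, the cost is not polynomial in the size and the bond dimension. In the same way, square grids require $d^{\Omega(\sqrt N)}$ queries, and bounded-degree expanders require $d^{\Omega(N)}$.

## 5 Extension to Decoding

The motivating task of [9] is to recover the input of a network from its output. A decoder is a mixed process: it may discard a state that depends on the tensors. Its inverse is then not a circuit for $A$, so Theorem 17 does not apply directly.

Let $G^\dagger$ be obtained from $G$ by exchanging $\mathsf{in}$ and $\mathsf{out}$ and conjugating the tensors. It has the same gates as $G$, and $\llbracket G^\dagger\rrbracket=\llbracket G\rrbracket^\dagger$. If $G$ is isometric, the fidelity of a circuit $C$ for $G^\dagger$ is
$$\mathbb E\,\Big\|d^{-c(\emptyset)}\sum_x(\langle x|\otimes1)\,CA|x\rangle\Big\|^2 .$$
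This measures how well $C$ recovers half of a maximally entangled state that has been sent through $A$. We call it the *decoding fidelity*.

**Theorem 20 (Optimal Decoding).** Under the hypotheses of Theorem 17, every circuit with $q\ge1$ queries has decoding fidelity $O(q^2/d^{\,b})$. Some circuit with $\tilde O(d^{b/2})$ queries has decoding fidelity $1-o(1)$.

## 6 Conclusion and Future Work

For thick diagrams of random boxes, the token machine accounts for the whole query cost of extraction. Every circuit induces a superposition of token fronts, and none improves on the best single strategy by more than logarithmic factors.

Two questions remain within the query model. The first is the cost of networks in which some nodes are small enough to be learned and others are not. The second is whether Example 19 has an analogue that is exactly unitary. Exact unitarity is a rigid algebraic condition, and it might make trees easier to run. Beyond the query model, one would like to derive the same exponent for explicit tensors from a standard complexity assumption.

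## A Proofs of Section 3

**Proof of Lemma 7.** Consider the sequences $(I_j)$ from $\emptyset$ to $T$ that have the length of the given walk, with $f(I_j)\le h$ and $|I_j\setminus I_{j-1}|\le1$ for all $j$. Choose one that minimises $\sum_jf(I_j)$ and, subject to that, $\sum_j|I_j|$.

We have $f(I_{j-1}\cup I_j)\ge f(I_j)$, since otherwise the union could replace $I_j$. By submodularity, $f(I_{j-1}\cap I_j)\le f(I_{j-1})$. The intersection can therefore replace $I_{j-1}$, and minimality forces $I_{j-1}\subseteq I_j$. Deleting repetitions gives the ordering. ∎

**Proof of Proposition 8.** Let $b^*$ be the maximum in the statement. Take an optimal strategy and a throat $T$. Then
$$c(I_t\cap T)\le c(T)+c(I_t)-c(I_t\cup T)\le c(T)+b .$$
So $h(T)\le c(T)+b$, and $b^*\le b$.

Conversely, we show by induction on $|T|$ that every throat $T$ has an ordering whose prefixes have excess at most $b^*$. The case $T=V$ then gives $b\le b^*$. The empty throat has excess $0$, so let $T\ne\emptyset$.

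Call $I\subseteq T$ *good* if it can be grown to $T$, one node at a time, with $c\le c(T)+b^*$ throughout. Let $\hat I$ be an inclusion-maximal minimiser of $c$ among the supersets of $I$. It is a throat. For every $J\supseteq I$ we have $c(J\cap\hat I)\ge c(\hat I)$, so submodularity gives
$$c(J\cup\hat I)\le c(J).$$
Taking $J=T$ shows that $\hat I\subseteq T$. Letting $J$ run through a chain from $I$ to $T$ shows that $\hat I$ is good whenever $I$ is.

The empty set is good, and $c(\emptyset)<c(T)$. Choose $I$ inclusion-maximal among the good sets with $c(I)<c(T)$. Then $\hat I=I$, so $I$ is a throat strictly inside $T$. Order it by induction, and continue along a chain witnessing that it is good.

Let $J\supsetneq I$ be a set on this chain. Then $\hat J$ is good and strictly contains $I$, so $c(\hat J)\ge c(T)$. Hence $e(J)=c(J)-c(\hat J)\le b^*$. ∎

**Proof of Lemma 9.** We may assume $I\ne J$. Let $\operatorname{dist}$ be the transposition distance on the symmetric group $S_p$. Consider the assignments $\pi$ of a permutation to each node of $G_{I,J}$, with $\pi_{\mathsf{in}}$ the cyclic shift and $\pi_{\mathsf{out}}$ the identity. Let $|\pi|$ be the sum of $\operatorname{dist}(\pi_u,\pi_v)$ over the links $uv$ of $G_{I,J}$.

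In Wick's formula, $\pi_v$ pairs the $p$ copies of $g_v$ with the $p$ copies of $\bar g_v$, and a link $uv$ contributes $d^{\,p-\operatorname{dist}(\pi_u,\pi_v)}$. With our normalisation, this gives
$$\mathbb E\operatorname{tr}(A_{I,J}^\dagger A_{I,J})^p=d^{\,p\,c(I)}\sum_\pi d^{-|\pi|}. \tag{1}$$

(1) By Menger's theorem [13], there are $c(I)-e(I)$ link-disjoint paths from $\mathsf{in}$ to $\mathsf{out}$. By the triangle inequality, each contributes at least $p-1$ to $|\pi|$. So the right side of (1) is at most $(p!)^Nd^{\,c(I)+p\,e(I)}$. Take $p$-th roots and use $d^{1/p}=O(1)$.

(2) Restricting the sum in (1) to the assignments in which all nodes fix an index $i$ amounts to replacing the $i$-th factor $A_{I,J}^\dagger A_{I,J}$ by its expectation, which is $1$. The same holds for any set of indices. By inclusion–exclusion,
$$\mathbb E\operatorname{tr}(A_{I,J}^\dagger A_{I,J}-1)^p=d^{\,p\,c(I)}{\sum_\pi}'d^{-|\pi|}, \tag{2}$$
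where the sum is over the assignments with no index fixed by all nodes. In such an assignment, some $\pi_v$ moves at least $p/N$ indices, so $\operatorname{dist}(\pi_v,\mathrm{id})\ge p/(2N)$.

Add a temporary link from $\mathsf{in}$ to $v$. Since $I$ is a throat, every cut now has at least $c(I)+1$ links, and this is the degree of $\mathsf{in}$. Menger's theorem thus gives link-disjoint paths to $\mathsf{out}$ in $G_{I,J}$, of which $c(I)$ start at $\mathsf{in}$ and one starts at $v$. Therefore
$$|\pi|\ge c(I)(p-1)+p/(2N).$$
The right side of (2) is then at most $(p!)^Nd^{\,c(I)-p/(2N)}$. As $p$ is even, the claim follows. ∎

**Proof of Theorem 10.** We encode a run as a linear system, as in [6], and project on its solutions, as in [22].

A unitary circuit *encodes* a matrix if that matrix is its block for prescribed values of the ancillas. We use singular value transformation [16] in the following form. Suppose that a circuit encodes a matrix whose nonzero singular values are at least $\lambda$. Then $O(\lambda^{-1}\log(1/\delta))$ uses of the circuit and its inverse suffice to encode, within $\delta$, either the projector on the kernel of the matrix or the partial isometry of its polar decomposition.

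By Lemma 9 and Markov's inequality, the following hold for all $I\subseteq J$ with probability $1-O(1/d)$:
$$\|A_{I,J}\|=\tilde O(d^{e(I)/2}),\qquad \|A_{\emptyset,J}^\dagger A_{\emptyset,J}-1\|\le\eta=d^{-\Omega(1)} .$$
By inequality (3) in Appendix B, we may also assume that all $\|Z_{v,S}\|\le1/2$.

Fix an optimal strategy. Its $t$-th step is $A_{I_{t-1},I_t}=\alpha_t\,Z_t\otimes1$, where $Z_t$ is one of the matrices $Z_{v,S}$ without its padding, and
$$\alpha_t=8\,d^{\max(0,\;c(I_{t-1})-c(I_t))/2}.$$
Split this step into $Z_t\otimes1$ followed by $O(\log d)$ multiplications by scalars in $[1,2]$. We obtain $A=L_\tau\cdots L_1$, with $\tau=O(\log d)$ and $\|L_j\|\le2$. This factorisation has two properties.

- Each initial product $E_j=L_j\cdots L_1$ equals $s_jA_{\emptyset,I_t}$ for some $t$ and some $0<s_j\le1$. We put $E_0=1$ and $s_0=1$.
- Each product of consecutive factors has norm at most $\kappa=\tilde O(d^{b/2})$. Indeed, up to a scalar in $(0,1]$, it is of the form $A_{I_{t-1},I_u}$ or $\alpha_tA_{I_t,I_u}$. For the second form, use $c(I_{t-1})-c(I_t)+e(I_t)\le e(I_{t-1})$.

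Define a map $R$ on tuples $x=(x_0,\dots,x_\tau)$ by $(Rx)_j=x_j-L_jx_{j-1}$ for $1\le j\le\tau$. With $j$ held in a clock register, a linear combination of two unitaries encodes $R/3$ using $N$ queries. The kernel of $R$ consists of the tuples $(E_j\psi)_j$. For every $x$,
$$x_j-E_jx_0=\sum_{i=1}^jL_j\cdots L_{i+1}(Rx)_i .$$
So $x$ is within $\tau\kappa\|Rx\|$ of the kernel, and the nonzero singular values of $R$ are at least $1/(\tau\kappa)$. We can thus encode the projector $\Pi$ on the kernel, within $1/d$, using $\tilde O(d^{b/2})$ queries.

The block of $\Pi$ from clock value $0$ to clock value $\tau$ is
$$A\Big(\sum_jE_j^\dagger E_j\Big)^{-1}=s^{-1}A\,(1+O(\eta)),\qquad s=\sum_js_j^2\in[1,\tau+1].$$
Its singular values are $\Omega(1/\tau)$. A second singular value transformation, which multiplies the cost by $O(\tau\log d)$, therefore encodes a matrix within $\varepsilon=O(\eta+\tau/d)$ of the polar isometry $U$ of $A$.

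A unitary circuit that encodes a matrix within $\varepsilon$ of an isometry $U$ sends each unit vector $\psi$ to within $\sqrt{2\varepsilon}$ of $U\psi\otimes|0\rangle$. Since $\|A-U\|\le\eta$, the theorem follows. ∎

## B Proofs of Section 4

A real standard Gaussian matrix with both sides at most $D$ has expected norm at most $2\sqrt D$ [12]. A complex one therefore has expected norm at most $3\sqrt D$. Its norm is a $2^{-1/2}$-Lipschitz function of real standard Gaussians, so Gaussian concentration [8] gives
$$\Pr\big[\|Z_{v,S}\|>(3+s)/8\big]\le e^{-s^2D}\qquad(s>0). \tag{3}$$

**Proof of Lemma 12.** Let $a=\|\llbracket G\rrbracket\|_{HS}$. We have $\mathbb Ea^2=1$. Also $\mathbb Ea^4\le2^N$, because Wick's formula has $2^N$ terms, each at most $1$. As in Section 2.3,
$$\|\tilde\gamma\|\le a\|\tilde C\|,\qquad\|\gamma-\tilde\gamma\|\le a\|C-\tilde C\| .$$

Let $u$ be the maximum of all the numbers $8\|Z_{v,S}\|-3$ and $|g_v[\ell]|/\sqrt K$. Every node has degree at least $\theta$, so $D\ge K$ in (3). A union bound gives
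$$\Pr[u>s]\le2Nd^Me^{-s^2K}.$$

*Case $u\le1$.* All the matrices $H$ have norm at most $1/2$, and all entries have modulus at most $\sqrt K$. Each Taylor polynomial is then accurate to $2^{-r}\le K^{-2}$. By $(*)$, we get $\|C-\tilde C\|\le1/K$, and all products of consecutive factors of $\tilde C$ have norm at most $1+1/K$.

*Case $s<u\le s+1$, for an integer $s\ge1$.* The Taylor coefficients of $\sqrt{1-x^2}+ix$ have absolute sum $3$, and a Taylor polynomial of $e^{ix}$ is bounded by $e^{|x|}$. Hence $\|\tilde O_t\|\le3e^{rs}\le e^{2rs}$. All products of consecutive factors have norm at most $\Xi=e^{ns}$.

By $(*)$, we have $8n\le K/4$ and $\ln(4Nd^M)\le K/4$. Therefore
$$\mathbb E\big[\mathbf 1_{u>1}\,\Xi^8\big]\le2Nd^M\sum_{s\ge1}e^{8ns-s^2K}\le e^{-K/2}.$$
By Cauchy–Schwarz and $(*)$ again,
$$\mathbb E\big[\mathbf 1_{u>1}(1+a^2)\,\Xi^4\big]\le(1+2^{N/2})e^{-K/4}\le K^{-2}/4 .$$
When $u>1$, we have $\|\gamma-\tilde\gamma\|\le2a\Xi$, $\|X_t\|\le\Xi$ and $\|Y_t\|\le a\Xi^2$. Adding the two cases gives $\mathbb E\|\gamma-\tilde\gamma\|^2\le2K^{-2}$, $\mathbb E\|X_t\|^2\le2$ and $\mathbb E\|Y_t\|^2\le2\tilde F+K^{-2}$. ∎

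The next two proofs use Gaussian calculus. For vector-valued polynomials in the entries and their conjugates, put $\langle f,f'\rangle=\mathbb E f^\dagger f'$ and $\|f\|_2^2=\langle f,f\rangle$. For an entry $g$, write $\partial_g=\partial/\partial g$. Integration by parts gives
$$\mathbb E[\bar gf]=\mathbb E[\partial_gf],\qquad \partial_g^*=g-\partial_{\bar g},\qquad \partial_g\partial_{g'}^*=\delta_{g,g'}+\partial_{g'}^*\partial_g . \tag{4}$$

Consider the self-adjoint operator $\sum_g\partial_g^*\partial_g=\sum_g(g\partial_g-\partial_{\bar g}\partial_g)$, where $g$ runs over the entries of one node. It is triangular on monomials. On polynomials of degree at most $n$ in that node, its eigenvalues are thus at most $n$. Applying this to each node of a set $J$ in turn, we find that every $f$ of degree at most $n$ in each node satisfies
$$\sum_\ell\|\partial_J^\ell f\|_2^2\le n^{|J|}\|f\|_2^2, \tag{5}$$
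where $\ell$ ranges over the labellings of the links that touch $J$. The conjugates of (4) and (5) hold as well.

**Proof of Proposition 14.** By the definition of $\tilde\gamma$ and by (4),
$$\tilde F=d^{-\mu/2}\,\mathbb E\operatorname{tr}\big(\llbracket G\rrbracket^\dagger Y_0X_0\big)=d^{-(M+\mu)/2}\sum_\ell\mathbb E\,\langle\ell_{\mathsf{out}}|\partial^\ell_V(Y_0X_0)|\ell_{\mathsf{in}}\rangle .$$
Since $X_0=B_0$ is constant, the right side is $P_0(\emptyset)$, and the other amplitudes vanish at time $0$.

Now let $I'=V\setminus(I\cup\{v\})$. By the Leibniz rule,
$$P_t(I)+P_t(I\cup\{v\})=d^{-(M+\mu)/2}\sum_\ell\mathbb E\,\langle\ell_{\mathsf{out}}|\,\partial^\ell_{\{v\}}\big[(\partial^\ell_{I'}Y_t)(\partial^\ell_IX_t)\big]\,|\ell_{\mathsf{in}}\rangle ,$$
and the same formula holds at time $t-1$. We have $X_t=B_t\tilde O_tX_{t-1}$ and $Y_{t-1}=Y_tB_t\tilde O_t$. The factor $B_t\tilde O_t$ depends only on $g_v$, so it passes through $\partial^\ell_I$ and $\partial^\ell_{I'}$. The expression in square brackets is therefore the same at both times. ∎

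**Proof of Proposition 15.** Fix $I$ and $t$, and write $X=X_t$ and $Y=Y_t$. Divide the links into three classes:

- the set $\mathcal L$ of links with both ends in $I\cup\{\mathsf{in}\}$;
- the front of $I$;
- the set $\mathcal R$ of all other links.

Write $\ell=(\lambda,\varphi,\rho)$ accordingly. The objects $\partial_I^\ell$ and $\ell_{\mathsf{in}}$ do not depend on $\rho$, while $\partial_{V\setminus I}^\ell$ and $\ell_{\mathsf{out}}$ do not depend on $\lambda$. Hence
$$P_t(I)=d^{-(M+\mu)/2}\sum_\varphi\langle y_\varphi,x_\varphi\rangle, \tag{6}$$
where
$$x_\varphi=\sum_\lambda\partial_I^\ell X|\ell_{\mathsf{in}}\rangle,\qquad y_\varphi=\sum_\rho(\partial^\ell_{V\setminus I}Y)^\dagger|\ell_{\mathsf{out}}\rangle .$$

*Step 1: the norm of one side.* For $J\subseteq I$, let $w_-(J)$ be the number of links between $J$ and $(I\setminus J)\cup\{\mathsf{in}\}$. We claim that
$$\sum_\varphi\|x_\varphi\|_2^2\le d^{|\mathcal L|}\,\Lambda_-\,\mathbb E\|X\|_{HS}^2,\qquad\Lambda_-=\sum_{J\subseteq I}n^{|J|}d^{-w_-(J)}. \tag{7}$$

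In this step, $\ell=(\lambda,\varphi)$ and $\ell'=(\lambda',\varphi')$ label only $\mathcal L$ and the front. For a labelling $i$ of the inputs, put
$$\zeta_i=\sum_{\ell:\ \ell_{\mathsf{in}}=i}(\partial_I^\ell)^*x_\varphi .$$
Then $\sum_\varphi\|x_\varphi\|_2^2=\sum_i\big\langle\zeta_i,X|i\rangle\big\rangle$. By Cauchy–Schwarz, (7) follows once we show that
$$\sum_i\|\zeta_i\|_2^2\le d^{|\mathcal L|}\,\Lambda_-\sum_\varphi\|x_\varphi\|_2^2 . \tag{8}$$

Expand the left side, and apply the commutation relation (4) at each node of $I$. Let $J$ be the set of nodes at which the term $\partial^*\partial$ is chosen. This gives
$$\sum_i\|\zeta_i\|_2^2=\sum_{J\subseteq I}\ \sum_{\ell,\ell'}\big\langle\partial_J^{\ell'}x_\varphi,\ \partial_J^\ell x_{\varphi'}\big\rangle ,$$
where $\ell$ and $\ell'$ must agree on every link that touches $(I\setminus J)\cup\{\mathsf{in}\}$. This constraint is symmetric in $\ell$ and $\ell'$. So the inner sum has modulus at most $\sum_{\ell,\ell'}\|\partial_J^{\ell'}x_\varphi\|_2^2$.

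An admissible pair $(\ell,\ell')$ is determined by three independent choices:

- the labelling $\varphi$;
- the values of $\ell'$ on the links that touch $J$;
- the values of $\ell$ on the $|\mathcal L|-w_-(J)$ links of $\mathcal L$ that have both ends or no end in $J$.

The summand does not depend on the third choice. Summing over the second choice with (5) bounds the inner sum by
$$d^{|\mathcal L|-w_-(J)}\,n^{|J|}\sum_\varphi\|x_\varphi\|_2^2 .$$
This proves (8), and hence (7).

For $J\subseteq V\setminus I$, let $w_+(J)$ be the number of links between $J$ and $(V\setminus(I\cup J))\cup\{\mathsf{out}\}$. The same argument, applied to $Y^\dagger$ with conjugate derivatives, gives
$$\sum_\varphi\|y_\varphi\|_2^2\le d^{|\mathcal R|}\,\Lambda_+\,\mathbb E\|Y\|_{HS}^2,\qquad\Lambda_+=\sum_{J\subseteq V\setminus I}n^{|J|}d^{-w_+(J)}. \tag{9}$$

*Step 2: using thickness.* Put $z=c(I)-\mu$. Let $J\subseteq I$, and let $w'$ be the number of front links at $J$. Thickness gives $w_-(J)+w'\ge\theta|J|$. Moreover,
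$$\mu\le c(I\setminus J)=c(I)-w'+w_-(J).$$
Adding these inequalities gives $w_-(J)\ge(\theta|J|-z)/2$. The same bound holds for $w_+(J)$ when $J\subseteq V\setminus I$, because $c(I\cup J)\ge\mu$. Since $Nn\le K$ by $(*)$, we obtain
$$\Lambda_\pm-1\le d^{z/2}\big((1+n/K)^N-1\big)\le d^{z/2}\sigma . \tag{10}$$

*Step 3: the first bound.* We have $|\mathcal L|+|\mathcal R|=M-c(I)$. We also have $\|X\|_{HS}^2\le d^{c(\emptyset)}\|X\|^2$ and $\|Y\|_{HS}^2\le d^{c(V)}\|Y\|^2$. Apply Cauchy–Schwarz to (6), and use (7), (9), (10) and Lemma 12:
$$|P_t(I)|^2\le\nu^2d^{\Delta-z}\Lambda_-\Lambda_+\le\nu^2d^{\Delta}\big(d^{-z/2}+\sigma\big)^2 .$$

*Step 4: the final time.* Let $t=q$, and let $J=V\setminus I$ be nonempty. Now $Y=1\otimes\tilde\gamma^\dagger$, so
$$y_\varphi=\sum_\rho|\ell_{\mathsf{out}}\rangle\otimes\bar\partial_J^\ell\tilde\gamma ,$$
where $\bar\partial$ denotes the conjugate derivatives. Put $w=w_+(J)$, the number of outputs at $J$. Terms that differ on these $w$ links are orthogonal. We apply Cauchy–Schwarz to the sum over the other $|\mathcal R|-w$ links of $\mathcal R$.

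Exactly $c(V)-w$ front links do not touch $J$. So (5) gives
$$\sum_\varphi\|y_\varphi\|_2^2\le d^{|\mathcal R|-w}\,d^{\,c(V)-w}\,n^{|J|}\,\tilde F=d^{|\mathcal R|}\,\Lambda'\,d^{\,c(V)}\tilde F,\qquad\Lambda'=n^{|J|}d^{-2w}.$$
The number $\xi=n^{|J|}d^{-w}$ is one of the terms of $\Lambda_+-1$, so $\xi\le d^{z/2}\sigma$. Also $\Lambda'\le\min(\xi,\xi^2)$. By (10),
$$\Lambda_-\Lambda'\le\xi^2+d^{z/2}\sigma\xi\le2d^z\sigma^2 .$$
As in Step 3, we conclude that $|P_q(I)|^2\le2\tilde F\,d^{\Delta-z}\Lambda_-\Lambda'\le\nu^2d^\Delta\sigma^2$. ∎

**Proof of Theorem 16.** Take $c_1\ge c_0$. If $(*)$ fails, or if $\emptyset\in\mathcal B$, the right side is at least $1$ and there is nothing to prove.

Otherwise, let $\mathcal S$ be the family of sets that can be reached from $\emptyset$ by a walk avoiding $\mathcal B$. It does not contain $V$. Put $\Phi_t=\sum_{I\in\mathcal S}P_t(I)$. By Propositions 14 and 15,
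$$\Phi_0=\tilde F,\qquad|\Phi_q|\le2^N\nu\,d^{\Delta/2}\sigma .$$

Group the subsets of $V$ into pairs that differ in $v_t$. By Proposition 14, the $t$-th query preserves the total amplitude of each pair. So only pairs with exactly one member in $\mathcal S$ contribute to $\Phi_t-\Phi_{t-1}$. The other member of such a pair lies in $\mathcal B$, and the two amplitudes change by opposite amounts. Hence
$$|\Phi_t-\Phi_{t-1}|\le\sum_{I\in\mathcal B}\big(|P_t(I)|+|P_{t-1}(I)|\big).$$
Summing over $t$ and using Proposition 15 gives $\tilde F\le\nu\varepsilon$, where
$$\varepsilon=d^{\Delta/2}\Big(2q\sum_{I\in\mathcal B}d^{-(c(I)-\mu)/2}+3q\,2^N\sigma\Big).$$

If $\sqrt{\tilde F}\ge1/K$, then $\nu\le4\sqrt{\tilde F}$, so $\sqrt{\tilde F}\le4\varepsilon$. In all cases, Lemma 12 gives $\sqrt F\le4\varepsilon+3/K$. Finally, $\sigma\le40Nq/\sqrt K$ and $\sqrt K=d^{\theta/4}$. ∎

**Proof of Theorem 17.** As $F\le1$, we may assume that $b\ge1$ and $q\le d^{b/2}$. By Proposition 8, there is a throat $T\ne\emptyset$ with $h(T)=c(T)+b$.

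Consider $G'=G_{\emptyset,T}$. It has the same function $c$ on subsets of $T$, and the same $\mu$. It is $\theta$-thick, and its parameter $\Delta'=c(T)-\mu$ is at most $\Delta$. By Lemma 7, the family
$$\mathcal B=\{I\subseteq T:\ c(I)\ge c(T)+b\}$$
is a barrier of $G'$. By Theorem 16, any circuit with at most $q$ queries has a fidelity $F'$ for $G'$ that satisfies
$$\sqrt{F'}=O\big(q\,d^{-b/2}+q^2d^{\Delta/2-\theta/4}\log d\big)=O(q\,d^{-b/2}). \tag{11}$$
The last step uses $\theta>4b+2\Delta$.

Now let $C$ be a circuit for $G$, and condition on the tensors outside $T$. The queries to those nodes become fixed unitaries, and $W=A_{T,V}$ becomes a fixed matrix, almost surely nonzero. Then
$$C'=\|W\|^{-1}(W^\dagger\otimes1)\,C$$
is a circuit for $G'$. Since $\llbracket G\rrbracket=W\llbracket G'\rrbracket$, the vectors of Definition 3 satisfy $\gamma=\|W\|\gamma'$.

Averaging (11) over the outer tensors gives $F=O(q^2d^{-b})\,\mathbb E\|W\|^2$. Since $T$ is a throat, $\mathbb E\|W\|^2=O(1)$ by Lemma 9. The upper bound is Theorem 10. ∎

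**Proof of Theorem 18.** Let $\operatorname{cut}(I)$ be the number of edges of $\Gamma$ that leave $I$. Then
$$c(I)=kN+\operatorname{cut}(I)+\mathbf 1_{\text{root}\in I}.$$
So $\mu=kN$, $\Delta=1$, and the network is $2k$-thick. Both $N$ and $k$ are $O(m)$, so $M=O(m^2)=O(\sqrt d)$.

*Fidelity.* We may assume that $q\le d^{w/4}$. By Lemma 7, the sets with $\operatorname{cut}(I)\ge w$ form a barrier $\mathcal B$. In a connected graph, the edges leaving a set determine it up to complement. At most $2m^s$ sets therefore have $\operatorname{cut}(I)=s$, and
$$\sum_{I\in\mathcal B}d^{-(c(I)-\mu)/2}\le2\sum_{s\ge w}(m/\sqrt d)^s\le4d^{-w/4}.$$
Since $N\ge2$, the other term in Theorem 16 is
$$\frac{2^NMq\log d}{d^{(N+w)/2}}=O\big((2/\sqrt d)^N\sqrt d\,\log d\big)\,d^{-w/4}=O(d^{-w/4}).$$
Hence $\sqrt F=O(q\,d^{1/2-w/4})$.

*Approximate isometry.* Identity (2) holds for every $p$. Apply it to $A$, with $p$ the least even integer at least $kN\ln d$. Then $Np=O(d^{3/4}\log d)$, so $Np\le d$.

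The registers contribute at least $kN(p-1)$ to $|\pi|$. Take a spanning tree of $\Gamma$ together with the extra output of the root, which makes $N$ links. The quotients $\pi_u^{-1}\pi_v$ along these links determine $\pi$. If no index is fixed by all nodes, then every index is moved by one of the quotients. Their distances to the identity then add up to at least $p/2$.

We now use $\sum_{\pi\in S_p}x^{\operatorname{dist}(\pi,\mathrm{id})}=\prod_{i<p}(1+ix)\le e^{p^2x/2}$ with $x=1/(Np)$. It gives
$$\mathbb E\operatorname{tr}(A^\dagger A-1)^p\le d^{kN}\,(Np/d)^{p/2}\,e^{p/2}.$$
Taking $p$-th roots yields $\mathbb E\|A^\dagger A-1\|=O(\sqrt{Np/d})=O(d^{-1/9})$. ∎

## C Proof of Section 5

**Proof of Theorem 20.** We may again assume that $b\ge1$ and $q\le d^{b/2}$. Take $T$, $G'$, $\mathcal B$ and $W$ as in the proof of Theorem 17.

The network $G'^\dagger$ has the same thickness, $\mu$ and $\Delta'$ as $G'$. In it, the front of $T\setminus I$ has size $c(I)$, and the complements of the members of $\mathcal B$ form a barrier. Theorem 16 does not require an isometric network, so (11) also holds for $G'^\dagger$.

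Let $C$ be a decoder, and condition on the tensors outside $T$. Then $C'=CW/\|W\|$ is a circuit for $G'^\dagger$, and $CA=\|W\|\,C'A_{\emptyset,T}$. The decoding fidelity of $C$ is therefore at most
$$O(q^2d^{-b})\,\mathbb E\|W\|^2=O(q^2d^{-b}).$$

For the upper bound, the circuit of Theorem 10 returns its ancillas to $|0\rangle$ up to a vanishing error. Running it backwards with fresh ancillas therefore decodes with fidelity $1-o(1)$. ∎
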